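\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\title{Zero-sum subsequences in the hypercube:\\
a short proof of Sidorenko's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $s_{2m}(\Z_2^d)$ for the least length that forces a sequence over
$\Z_2^d$ to contain $2m$ terms with zero sum.
Sidorenko proved that $s_{2m}(\Z_2^d)\le C_m2^{d/m}+O(1)$ for fixed $m$,
and that this order of magnitude is correct.
We show that $s_{2m}(\Z_2^d)\le\binom{2m}{2}2^{d/m}+1$ for all $m$ and $d$.
The proof takes a few lines, and its only tool is the Cauchy--Schwarz inequality.
It is a simplified form of a counting method that Ruzsa used for sets of integers.
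\end{abstract}

\section{Introduction}

The subject of this note is the main theorem of Sidorenko \cite{Sid18}:
for every $m$ there is a constant $C_m$ such that
\begin{align}
  s_{2m}(\Z_2^d) &\;\le\; C_m2^{d/m}+O(1)
     &&\text{as } d\to\infty, \label{eq:upper}\\
  s_{2m}(\Z_2^d) &\;\ge\; 2^{d/m}+2m-1
     &&\text{if $m$ divides $d$}. \label{eq:lower}
\end{align}
The difficulty lies in \eqref{eq:upper}.
We review its known proofs, and the sources of our method, in
Section~\ref{sec:known}.
Section~\ref{sec:zero} relies on no other section and on no cited result.
It contains the new proof of \eqref{eq:upper} (Theorem~\ref{th:upper})
and, for completeness, a proof of \eqref{eq:lower} (Theorem~\ref{th:lower}).
Section~\ref{sec:turan} gives the application to codegree Tur\'an densities.

Throughout, $m$ and $d$ are positive integers, and $[n]=\{1,\dots,n\}$.
A sequence $x_1,\dots,x_n$ over $\Z_2^d$ may have equal terms.
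We call it \emph{$2m$-free} if $x_{i_1}+\dots+x_{i_{2m}}\ne0$
whenever the indices $i_1,\dots,i_{2m}$ are distinct.
The \emph{generalized Erd\H{o}s--Ginzburg--Ziv constant} $s_{2m}(\Z_2^d)$
exceeds by one the maximum length of a $2m$-free sequence.
The maximum length of a $2m$-free sequence with distinct terms is denoted by
$\beta_{2m}(\Z_2^d)$.
As $\beta_{2m}(\Z_2^d)<s_{2m}(\Z_2^d)$, our upper bounds apply to both quantities.

\section{Forbidden distances and weak $B_k$-sets}\label{sec:known}

If all $m$-term subsequences of a $2m$-free sequence had different sums,
\eqref{eq:upper} would follow from $\binom nm\le2^d$.
The obstacle is that zero-sum subsequences shorter than $2m$ are allowed.
The proof in \cite{Sid18} first passes from sequences to sets.
It then singles out certain exceptional subsets, counts them by the
Erd\H{o}s--Ko--Rado theorem, and bounds the number of remaining $m$-subsets
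with a given sum by an induction involving hypergraph matchings.
The resulting constants satisfy
\begin{equation}\label{eq:old}
  C_m=O(m^3),\qquad C_3=60^{1/3},\qquad C_4=3288^{1/4}.
\end{equation}

Sidorenko \cite{Sid20} later observed that the order of $s_{2m}(\Z_2^d)$
also follows from a result of Bassalygo, Cohen, and Z\'emor \cite{BCZ}:
the largest binary code of length $n$ with no two words at distance $2m$
has size $\Theta(2^n/n^m)$.
Here the work is done by the forbidden intersection theorem of
Frankl and F\"uredi \cite{FF}.
Balogh, Chen, and Li \cite{BCL} recently extended this approach;
they also discuss explicit constants and point to Delsarte's
linear programming bound as an alternative.
When $m$ is a prime power, one may use the Frankl--Wilson theorem \cite{FW}
instead. This gives $C_m^m=(2m-1)!/(m-1)!$,
which is better than our constants for large $m$.

The closest work in method is that of Ruzsa \cite{Ruzsa}.
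A set is a \emph{weak $B_k$-set} if it contains no solution of
$a_1+\dots+a_k=b_1+\dots+b_k$ in $2k$ distinct elements.
Ruzsa proved that such a subset of $[N]$ has at most
$(1+o(1))k^{2-1/k}N^{1/k}$ elements;
see \cite{FY,SS,Timmons} for later developments.
His argument (see also \cite[Section~2]{SS}) involves two counts:
all solutions, and solutions with no repetition within either side.
The second is bounded by cancelling a variable common to both sides,
and the two are compared by means of Fourier integrals and H\"older's inequality.
Janzer \cite{Janzer} compared the numbers of closed walks of different lengths
to find rainbow cycles of length $2m$ in properly edge-colored graphs.
Applied to Cayley graphs, his theorem also gives the order of magnitude
in \eqref{eq:upper}.

We borrow the cancellation step from Ruzsa,
and the use of log-convexity from both of these arguments.
The simplification comes from the fact that in $\Z_2^d$ a repeated term
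cancels wherever its two copies stand.
One count is therefore enough. It has no error terms,
and it applies to sequences directly.

\section{Sequences without zero sums of length $2m$}\label{sec:zero}

\begin{theorem}\label{th:upper}
For all $m$ and $d$,
\[
  s_{2m}(\Z_2^d)\;\le\;\binom{2m}{2}\,2^{d/m}+1 .
\]
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_n$ be a $2m$-free sequence, $n\ge1$.
For $z\in\Z_2^d$, let $f_k(z)$ be the number of tuples
$(i_1,\dots,i_k)\in[n]^k$, repetitions allowed, with
$x_{i_1}+\dots+x_{i_k}=z$.
Put $T_k=f_{2k}(0)$, so that $T_0=1$.

Every tuple counted by $T_m$ contains some index twice.
Deleting these two entries leaves a tuple counted by $T_{m-1}$,
and the deletion can be undone once we know the two positions and the index.
Hence
\begin{equation}\label{eq:delete}
  T_m\;\le\;\binom{2m}{2}\,n\,T_{m-1}.
\end{equation}

A tuple cut into two parts has zero sum exactly when the parts have equal sums.
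Cutting in the middle, or one place earlier, we get
\begin{equation}\label{eq:cut}
  T_k\;=\;\sum_z f_k(z)^2\;=\;\sum_z f_{k-1}(z)f_{k+1}(z),
\end{equation}
the second equality for $k\ge1$.
Since $\sum_zf_k(z)=n^k$, the Cauchy--Schwarz inequality applied to these
two sums gives $T_k\ge n^{2k}/2^d>0$ and $T_k^2\le T_{k-1}T_{k+1}$.
Thus the ratios $T_k/T_{k-1}$ are nondecreasing, and by \eqref{eq:delete},
\[
  \frac{n^{2m}}{2^d}\;\le\;T_m\;=\;\prod_{k=1}^m\frac{T_k}{T_{k-1}}
  \;\le\;\left(\frac{T_m}{T_{m-1}}\right)^{m}
  \;\le\;\binom{2m}{2}^{m}n^m .
\]
Therefore $n\le\binom{2m}{2}2^{d/m}$.
\end{proof}

This proves \eqref{eq:upper} with $C_m=m(2m-1)$.

\begin{remark}
The same lines prove the upper bound of \cite{BCZ} without any intersection theorem.
Let $C\subseteq\Z_2^n$ be a nonempty code with no two words at distance $2m$.
Let $f_k(z)$ count the walks of length $k$ in the hypercube from $C$ to $z$,
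and let $T_k$ count the walks of length $2k$ from $C$ to $C$.
Then \eqref{eq:cut} holds. So does \eqref{eq:delete},
because a walk counted by $T_m$ changes some coordinate twice.
Now $T_0=|C|$ and $T_m\ge|C|^2n^{2m}/2^n$, whence
$|C|\le\binom{2m}{2}^m2^n/n^m$.
\end{remark}

For the lower bound we use the sequence from \cite{Sid18},
which comes from BCH codes \cite{BR,Hoc}.
The verification is the usual Vandermonde argument in polynomial form.

\begin{theorem}[\cite{Sid18}]\label{th:lower}
If $m$ divides $d$, then
$s_{2m}(\Z_2^d)\ge2^{d/m}+2m-1$ and $\beta_{2m}(\Z_2^d)\ge2^{d/m}$.
\end{theorem}

\begin{proof}
Identify $\Z_2^d$ with $F^m$, where $F$ is the field of order $2^{d/m}$.
Take $2m-1$ zero vectors, together with the vector
$(a,a^3,\dots,a^{2m-1})$ for each nonzero $a\in F$.
This sequence has $|F|+2m-2$ terms and $|F|$ different values,
so it suffices to show that it is $2m$-free.

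Suppose that $2m$ of its terms have zero sum.
The nonzero ones correspond to a set $X\subseteq F\setminus\{0\}$
with $1\le|X|\le2m$, whose power sums $p_j=\sum_{a\in X}a^j$
vanish for odd $j<2m$.
As $p_{2j}=p_j^2$, they vanish for all $j\in[2m]$.
Fix $b\in X$.
The polynomial $g(t)=t\prod_{a\in X\setminus\{b\}}(t-a)$
is a linear combination of $t,t^2,\dots,t^{2m}$, so $\sum_{a\in X}g(a)=0$.
But this sum equals $g(b)\ne0$.
\end{proof}

The proof of \eqref{eq:upper} and \eqref{eq:lower} is now complete.
The constant in Theorem~\ref{th:upper} grows more slowly than the estimate
in \eqref{eq:old}, but it is larger for $m=3,4$.
The following supplement shows that inequality \eqref{eq:delete}
is enough to improve these two values as well.

\begin{theorem}\label{th:constants}
Let $m\ge3$, $c=\binom{2m}{2}$, and $K_m=c^{m-1}(m-2)^{m-2}/(m-1)^{m-1}$. Then
\[
  s_{2m}(\Z_2^d)\;\le\;K_m^{1/m}\,2^{d/m}+c+2m-1 .
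\]
Here $K_3=225/4<60$ and $K_4=87808/27<3288$.
\end{theorem}

\begin{proof}
A $2m$-free sequence cannot contain $m$ disjoint pairs of equal terms.
So after deleting at most $2m-2$ terms we are left with distinct elements
$x_1,\dots,x_n$.
We must show that $n\le(K_m2^d)^{1/m}+c$, and may assume $n>c$.
Define $T_k$ for these elements as in Theorem~\ref{th:upper}; then $T_1=n$.

For $u\in\Z_2^d$, put $y_u=\big(\sum_i(-1)^{u\cdot x_i}\big)^2$.
Since $\sum_u(-1)^{u\cdot z}$ is $2^d$ for $z=0$ and vanishes otherwise,
$\sum_uy_u^k=2^dT_k$.
Thus \eqref{eq:delete} says that $\sum_uy_u^{m-1}(cn-y_u)\ge0$.
The maximum of $y^{m-2}(cn-y)$ over $y\ge0$ is attained at $y=cn(m-2)/(m-1)$
and equals $K_mn^{m-1}$.
Separating the term $u=0$, where $y_0=n^2$, we obtain
\[
  n^{2m-1}(n-c)\;\le\;\sum_{u\ne0}y_u^{m-1}(cn-y_u)
  \;\le\;K_mn^{m-1}\sum_uy_u\;=\;K_m2^dn^m .
\]
Hence $(n-c)^m\le n^{m-1}(n-c)\le K_m2^d$.
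\end{proof}

\section{Application to codegree Tur\'an densities}\label{sec:turan}

The \emph{maximum codegree} of an $r$-uniform hypergraph is the largest number
of edges through a set of $r-1$ vertices.
Let $D(n,k,r)$ be its least value among $r$-uniform hypergraphs on $n$ vertices
in which every set of $k$ vertices contains an edge.
The limit $\tau(k,r)=\lim_{n\to\infty}D(n,k,r)/n$ exists,
and $\tau(k,r)\le\tau(k-1,r-1)$ for $k>r\ge3$; see Lo and Markstr\"om \cite{LM}.
Inserting Theorem~\ref{th:upper} into the construction of \cite{Sid18}
gives an explicit estimate.

\begin{corollary}
If $k>2\binom{2m}{2}$, then $\tau(k,2m)\le2\binom{2m}{2}^mk^{-m}$.
\end{corollary}

\begin{proof}
Put $c=\binom{2m}{2}$ and choose $d\ge1$ with $2^d<(k/c)^m\le2^{d+1}$.
Label $n$ vertices by elements of $\Z_2^d$ as evenly as possible,
and take as edges the $2m$-sets whose labels add up to zero.
Any $2m-1$ vertices of an edge determine the label of the last one,
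so the maximum codegree is at most $\lceil n/2^d\rceil$.
Since $k>c\,2^{d/m}$, Theorem~\ref{th:upper} provides an edge
among any $k$ vertices.
Hence $\tau(k,2m)\le2^{-d}\le2(c/k)^m$.
\end{proof}

Together with the inequality of Lo and Markstr\"om, this recovers the estimate
$\tau(k,r)=O(k^{-\lfloor r/2\rfloor})$ of \cite{Sid18} for fixed $r\ge4$.
The true order as $k\to\infty$ is $k^{1-r}\ln k$, as shown by Lo and Zhao \cite{LZ}.

\end{document}
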